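\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\overline{\mathcal{H}}}
\newcommand{\RR}{\overline{\mathcal{R}}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\If}{\mathbf{f}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\del}{\partial}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Ob}{\operatorname{Ob}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
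\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Local symplectic field theory and the Farey sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the local symplectic field theory of holomorphic curves with elliptic ends in dimension four, in all degrees. Its generating function satisfies a cut-and-join equation in the rotation numbers of the ends, and is therefore an ordered product of exponentials indexed by Farey intervals. For rational covers this expresses the obstruction bundle counts as sums of volumes of polytopes. We also obtain a gluing law along elliptic orbits in all genera.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper we determine what the multiple covers of a holomorphic curve with elliptic ends contribute to symplectic field theory (SFT, \cite{EGH}) in dimension four. For closed curves the corresponding question is the subject of local Gromov--Witten theory, which was solved by Bryan and Pandharipande \cite{BP}. For a rigid immersed rational curve $v$ with punctures, Fabert \cite{F} defined a local potential $\If_v$ by counting zeros of coherent sections of obstruction bundles. He computed one number for the exceptional sphere and deduced relations among double covers. The computation of $\If_v$, and the gluing of the underlying curves, were left open. The difficulty is that the moduli spaces have boundary, and that the ranks of the bundles depend on the arithmetic of the rotation numbers.

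We turn this dependence into the method of computation. Let $S$ be a closed connected Riemann surface with points $z_1,\dots,z_s$, $s\ge1$, and real \emph{weights} $\alpha=(\alpha_1,\dots,\alpha_s)$. For a holomorphic curve, $\alpha_i$ is the rotation number at a positive end and minus the rotation number at a negative end. The normal bundle is modelled by the parabolic line bundle $\NN_\alpha=\OO(\sum\alpha_iz_i)$. Let $\HH_b(\mu)$ be the space of possibly disconnected admissible covers of $S$ with profiles $\mu=(\mu^1,\dots,\mu^s)$ over the $z_i$ and $b$ labelled simple branch points. We set
\begin{equation}\label{eq:Z}
Z_b(\mu;\alpha)=\frac1{b!}\int_{\HH_b(\mu)}c_b(-R\pi_*\NN_\alpha),\qquad
\bZ(\alpha)=\sum_{\mu,b}Z_b(\mu;\alpha)\,u^b\,p^{1}_{\mu^1}\cdots p^{s}_{\mu^s}.
\end{equation}
Here $p^i_1,p^i_2,\dots$ are the variables of the $i$-th end, $p_\nu=p_{\nu_1}p_{\nu_2}\cdots$, and the empty cover contributes $1$. The meaning of \eqref{eq:Z} for real weights is given in subsection \ref{ss:class}. The series $\log\bZ$ counts connected covers, and we write $\bF_0$ for its genus zero part.

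For $\theta\in\R$ we say that a pair of positive integers $(j,k)$ has a \emph{carry} if the fractional parts satisfy $\{j\theta\}+\{k\theta\}\ge1$. We keep one half of the cut-and-join operator,
\begin{equation}\label{eq:A}
\bA(\theta)=\frac12\sum_{\text{no carry}}jk\,p_{j+k}\frac{\del^2}{\del p_j\del p_k}
+\frac12\sum_{\text{carry}}(j+k)\,p_jp_k\frac{\del}{\del p_{j+k}},
\end{equation}
and let $\bT(\theta)$ be the continuous solution of $\bT'=u\bA\bT$ with $\bT(0)=1$. Give $p_k$ degree $k$. In degree $d$ the operator $\bA$ is constant on each \emph{Farey interval of order $d$}, that is, between consecutive fractions with denominator at most $d$. If these fractions divide $(0,\theta)$ into $I_1<\dots<I_n$, then in degree $d$
\[
\bT(\theta)=e^{u|I_n|\bA(I_n)}\cdots e^{u|I_1|\bA(I_1)} .
\]
A superscript $i$ on an operator means that it acts on the variables $p^i$.

\begin{main}\label{thm:A}
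For every $S$ and all $\alpha\in\R^s$ we have, in all degrees and genera,
\[
\bZ(\alpha)=\bT^1(\alpha_1)\cdots\bT^s(\alpha_s)\,\bZ(0).
\]
\end{main}

The initial value is known. It is part of the level $(0,0)$ theory of Cavalieri \cite{Ca}, who proved that this theory agrees with the one in \cite{BP}. For rational covers it reduces to Hurwitz numbers, and the answer becomes elementary.

Multiplying $g\in S_d$ by a transposition $\tau$ either joins two cycles of lengths $j,k$ or cuts one cycle into two such cycles. We call $\tau$ \emph{allowed for $g$ at time $t$} if it is a join without carry or a cut with carry, for $\theta=t$. For a sequence $\boldsymbol\tau=(\tau_1,\dots,\tau_m)$, consider the monotone sequences $(t_1,\dots,t_m)$ running from $\theta_0$ to $\theta_1$ such that every $\tau_l$ is allowed for $\tau_{l-1}\cdots\tau_1g$ at time $t_l$. They form a finite union of polytopes. Let $\vol_{\theta_0}^{\theta_1}(g;\boldsymbol\tau)$ be its volume multiplied by $\sign(\theta_1-\theta_0)^m$.

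\begin{main}\label{thm:B}
Let $S$ be a sphere, and let $(\mu,b)$ be the type of a connected rational cover of degree $d$. Its coefficient in $\bF_0(\alpha)$ is
\[
\frac1{d!}\sum\ \prod_{i=1}^s\vol_0^{\alpha_i}(g_i;\boldsymbol\tau^i).
\]
The sum is over $g_i\in S_d$ with $g_1\cdots g_s=1$ and sequences of transpositions $\boldsymbol\tau^i$ of total length $b$, such that $\boldsymbol\tau^i$ turns $g_i$ into a permutation of type $\mu^i$, and such that all these elements together act transitively.
\end{main}

These are the numbers of \cite{F}. To say so precisely we use a numerical condition (K), stated in subsection \ref{ss:coherent}, which ensures that the obstruction bundles exist over the whole compactification. It holds if $\sum\alpha_i\le0$ or $\sum\alpha_i\ge s-2$, and so for all planes and cylinders.

\begin{main}\label{thm:C}
Let $v$ be a rigid immersed rational curve with simple elliptic ends which satisfies \textup{(K)}, and let $D\ge1$. Replace the rotation number of each asymptotic orbit by a rational number in the same Farey interval of order $D$, and let $\alpha'$ be the resulting weights. Then there are coherent multisections for which $\If_v$ agrees, up to degree $D$, with the index zero part of $\bF_0(\alpha')|_{u=1}$.
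\end{main}

The potential depends on the sections chosen for the orbits, and \cite[\S1.5]{F} describes how. So Theorems \ref{thm:B} and \ref{thm:C} compute it to every order, up to this inherent ambiguity. In higher genus, or when (K) fails, we take \eqref{eq:Z} as the definition of the local theory, as \cite{BP,Ca} do for closed curves. We do not claim an identification with analytic counts there, and we do not treat hyperbolic ends.

As applications we prove the gluing law along elliptic orbits, and show that the multiple cover contributions of a cylinder involve no cancellation. For a plane whose weight has fractional part $\theta$ we find the potential
\[
\sum_{d<1/\theta}\frac1{d^2}\binom{d\theta-1}{d-1}p_d .
\]
We also show that the product $\bT(1)$ over the whole Farey sequence commutes with the quantum KdV Hamiltonian.

Several ingredients come from earlier work. The index zero covers of orbit cylinders, whose simplest instances are the terms of \eqref{eq:A}, were studied by Hutchings and Taubes \cite{HT} and by Fabert \cite{F2}. Our main tool is Chiodo's form \cite{Ch} of Mumford's Riemann--Roch computation \cite{Mu}, and Lemma \ref{lem:rubber} adapts Mumford's relation for the Hodge bundle. Real weights on moduli spaces are familiar from volumes of spaces of flat surfaces \cite{McM,Sa}. The full cut-and-join operator \cite{GJ} governs the framing dependence in the Mari\~no--Vafa formula \cite{LLZ}, which Zong \cite{Zo} extended and applied to local orbi-curves in Calabi--Yau threefolds. Products over Farey sequences, with different factors, occur in the quantum difference equation of the Hilbert scheme of points \cite{Sm}.

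Section 1 proves Theorems \ref{thm:A} and \ref{thm:C}. We fix the weights in 1.1 and define the integrals in 1.2. In 1.3 we prove a vanishing result for covers of orbit cylinders, in 1.4 we differentiate with respect to the weights, and in 1.5 we compare with coherent sections. Section 2 contains Theorem \ref{thm:B} and the applications.

\section{The cut-and-join equation of local symplectic field theory}

\subsection{Multiple covers and their weights}
Let $v:S\setminus\{z_1,\dots,z_s\}\to X$ be an immersed holomorphic curve in a four-dimensional symplectic cobordism. We assume that it is asymptotic to simple elliptic orbits, all of whose iterates are nondegenerate. Trivialize its normal bundle over the punctured surface. The $i$-th orbit then has an irrational rotation number $\theta_i$, and its $k$-th iterate has Conley--Zehnder index $2\lfloor k\theta_i\rfloor+1$. We put $\alpha_i=\pm\theta_i$ according to the sign of the end.

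Let $\varphi:C\to S$ be a cover with $b$ branch points away from the $z_i$, counted with multiplicity. We call a point $q$ over $z_i$ an \emph{end}, write $k_q$ for its ramification order, and put $\alpha_q=\alpha_i$. Since $-(2\lfloor k\theta\rfloor+1)=2\lfloor-k\theta\rfloor+1$, the pull-back of the normal Cauchy--Riemann operator has real index $2\chi$, where
\begin{equation}\label{eq:index}
\chi=\chi(\OO_C)+\sum_q\lfloor k_q\alpha_q\rfloor,\qquad\text{and}\qquad \ind(v\circ\varphi)=2(\chi+b).
\end{equation}
Thus the complex linear model for this operator is $\bar\del$ on $\OO_C(\sum\lfloor k_q\alpha_q\rfloor q)$. For a cover of index zero, minus its index bundle has rank $b$, the dimension of the space of covers. This explains the integrand in \eqref{eq:Z}. From now on $\alpha\in\R^s$ is arbitrary.

\subsection{Admissible covers and the index class}\label{ss:class}
Let $B_b$ be the space of stable degree one maps $f:(P,\sigma_1,\dots,\sigma_s,y_1,\dots,y_b)\to S$ with $f(\sigma_i)=z_i$, where $P$ has the genus of $S$. It is smooth and projective of dimension $b$. Its boundary has normal crossings and two kinds of components:
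\begin{itemize}
\item $\Delta_{i,I}\cong B_{b-|I|}\times\overline{\mathcal M}_{0,|I|+2}$ for $I\ne\emptyset$, where $\sigma_i$ and the $y_l$, $l\in I$, lie on a bubble;
\item $\Delta_J$ for $|J|\ge2$, where only the $y_l$, $l\in J$, lie on a bubble.
\end{itemize}
Let $Y_{i,I}$ be the divisor of the universal curve swept out by the bubbles over $\Delta_{i,I}$. Then
\begin{equation}\label{eq:fibre}
f^*z_i=\sigma_i+\sum_IY_{i,I}.
\end{equation}

We write $\HH_b(\mu)\to B_b$ for the stack of admissible covers $\varphi:C\to P$, in the sense of \cite{ACV}, with profile $\mu^i$ over $\sigma_i$ and simple branching over the $y_l$. It is smooth and proper of dimension $b$. Let $\pi$ be the projection of its universal source curve. In the same way $\RR_m(\nu,\lambda)\to\overline{\mathcal M}_{0,m+2}$, $m\ge1$, denotes the stack of covers of a bubble, with profile $\nu$ over an \emph{inner} point, profile $\lambda$ over an \emph{outer} point, and $m$ simple branch points. It has dimension $m-1$, and it compactifies the covers of an orbit cylinder modulo translation and rotation.

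We use the standard splitting formula, see \cite{ACV} and \cite[\S1.1]{Ca}. Let $\zz(\nu)$ be the order of the centralizer of a permutation of type $\nu$. In integrals of classes coming from the two sides, the pull-back of $\Delta_{i,I}$ with $|I|=m$ may be replaced by
\begin{equation}\label{eq:split}
\sum_\nu\zz(\nu)\,[\HH_{b-m}(\mu^1,\dots,\nu,\dots,\mu^s)]\times[\RR_m(\nu,\mu^i)] .
\end{equation}

To write down the index class we introduce the power series
\[
\beta(a,\psi)=\frac{e^{a\psi}}{e^\psi-1}-\frac1\psi,\qquad
n(a;\psi,\psi')=\frac{\beta(a,\psi)+\beta(1-a,\psi')}{\psi+\psi'} .
\]
The coefficients of $\beta$ are the Bernoulli polynomials $B_{j+1}(a)/(j+1)!$. Direct computation gives
\begin{align}
\beta(1,\psi)&=\beta(0,\psi)+1, & n(1;\psi,\psi')&=n(0;\psi,\psi'),\label{eq:cont}\\
\beta(1-a,\psi)&=-\beta(a,-\psi), & n(1-a;\psi,\psi')&=n(a;-\psi,-\psi'),\label{eq:dual}\\
\del_a\beta&=1+\psi\beta, & \del_an&=\psi\,n-\beta(1-a,\psi').\label{eq:der}
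\end{align}

On the universal source curve put $K=c_1(\omega_\pi(\sum q))$ and $\xi=\sum_i\alpha_i(f\varphi)^*[z_i]$. An end $q$ has a cotangent class $\psi_q$ and an \emph{age} $a_q=\{k_q\alpha_q\}$. Now let $\Delta$ be a boundary divisor of $B_b$, and let $e$ be a node of $C$ over the corresponding node of $P$. We write $k_e$ for its ramification order, $\psi_e'$ for the cotangent class on the side of the bubble, and $\psi_e$ for the class on the other side. We set $a_e=\{k_e\alpha_i\}$ if $\Delta=\Delta_{i,I}$, and $a_e=0$ if $\Delta=\Delta_J$. Finally, $\Delta_*$ denotes push-forward from the pull-back of $\Delta$, taken with its multiplicities.

\begin{definition}
For $\alpha\in\R^s$ we define in $H^*(\HH_b(\mu);\R)$
\begin{equation}\label{eq:ch}
\ch(\alpha)=\pi_*\Bigl(\frac{Ke^\xi}{e^K-1}\Bigr)-\sum_q\beta(a_q,\psi_q)
+\sum_\Delta\Delta_*\sum_e\frac{\exp(\xi|_e)}{k_e}\,n(a_e;\psi_e,\psi'_e)
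\end{equation}
and
\begin{equation}\label{eq:c}
c(\alpha)=\exp\sum_{j\ge1}(-1)^j(j-1)!\,\ch_j(\alpha),\qquad Z_b(\mu;\alpha)=\frac1{b!}\int_{\HH_b(\mu)}c(\alpha).
\end{equation}
For $\theta\in\R$ we define $\ch^R(\theta)$ and $c^R(\theta)$ on $\RR_m(\nu,\lambda)$ by the same formulas, with $\xi=0$, weight $\theta$ at the outer point and weight $-\theta$ at the inner point. Over a node separating these two points, $\psi_e$ is taken on the inner side and $a_e=\{k_e\theta\}$. All other nodes have age zero.
\end{definition}

In degree $d$ the class $\ch(\alpha)$ is polynomial on each \emph{chamber}, by which we mean a product of Farey intervals of order $d$. By \eqref{eq:cont} only $\ch_0$ jumps between chambers. Hence \emph{$c(\alpha)$ and $Z_b(\mu;\alpha)$ are continuous on $\R^s$.}

\begin{lemma}\label{lem:GRR}
For rational $\alpha$, and after a finite base change, the bundles $\OO_C(\sum\lfloor k_q\alpha_q\rfloor q)$ extend to a line bundle $\NN_\alpha$ on a family of twisted curves, with
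\[
\ch(R\pi_*\NN_\alpha)=\ch(\alpha),\qquad c(-R\pi_*\NN_\alpha)=c(\alpha).
\]
The same holds on $\RR_m(\nu,\lambda)$. For every real $\alpha$ in a chamber, the restriction of $\ch(\alpha)$ to $\Delta_{i,I}$ is the sum of the classes $\ch(\alpha)$ and $\ch^R(\alpha_i)$ of the two factors in \eqref{eq:split}.
\end{lemma}

\begin{proof}
Choose $r$ with $r\alpha\in\Z^s$. On a smooth cover the bundle in question is an $r$-th root of $L(-\sum ra_qq)$, where $L=(f\varphi)^*\OO(\sum r\alpha_iz_i)$. On a bubble we take $L$ trivial. The stack of $r$-th roots on twisted curves is proper and quasi-finite over the base, so the root extends after a finite base change. Equivalently, $\NN_\alpha$ is the pull-back of $\OO(\sum\alpha_iz_i)$ from the orbifold $S_r$ obtained by taking $r$-th roots at the $z_i$. Its age at a node is read off from the monodromy around the vanishing cycle, and equals $a_e$.

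Now \eqref{eq:ch} is the Grothendieck--Riemann--Roch formula for such a root, with $\xi=c_1(L)/r$. See \cite{Ch}, and \cite{Ts} or \cite[\S2]{JPPZ} for general $L$. The factor $1/k_e$ appears because the $k_e$-th power of the smoothing parameter of $e$ is a local equation for $\Delta$. Formula \eqref{eq:c} is Newton's identity.

In a chamber, the nodes over $\Delta_{i,I}$ have nonzero age. They therefore contribute nothing to the normalization sequence, and $R\pi_*\NN_\alpha$ is the sum of the two sides. This proves the last claim for rational $\alpha$. It follows for real $\alpha$ by polynomiality.
\end{proof}

For integral $\alpha$ the numbers $Z_b$ are the integrals denoted $A_d^{b,0}$ in \cite{Ca}, at level $(\sum\alpha_i,0)$. For rational $\alpha$ the class $R\pi_*\NN_\alpha$ is additive over the components of $C$ and is pulled back from the space of twisted stable maps to $S_r$. So $\log\bZ$ is the generating function of the same integrals over connected covers. By continuity this holds for all $\alpha$.

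\subsection{Covers of orbit cylinders}
The next lemma is where dimension four is used: the normal bundle has rank one.

\begin{lemma}\label{lem:rubber}
Let $\theta$ lie in a Farey interval of order $d=|\nu|$, and put
\[
G_m(\nu,\lambda)=\int_{\RR_m(\nu,\lambda)}c^R(\theta)\sum_{j\ge0}(-1)^{j+1}j!\,\ch^R_j(\theta).
\]
Then $G_m=0$ for all $m\ge2$, and $\sum_\lambda\zz(\nu)G_1(\nu,\lambda)\,p_\lambda=\bA(\theta)p_\nu$.
\end{lemma}

\begin{proof}
By polynomiality we may take $\theta$ rational. The $r$-th power of a section of $\NN_\theta$ is a holomorphic function on $C$. It vanishes at the ends, because their ages are nonzero. Every connected component of $C$ has an end, so $H^0(C,\NN_\theta)=0$ for all covers, including nodal ones. Thus $\Ob_\theta=R^1\pi_*\NN_\theta$ is a vector bundle, and $\ch^R(\theta)=-\ch(\Ob_\theta)$. The same applies to $-\theta$.

Let $\rho$ and $\rho'$ be the ranks of $\Ob_\theta$ and $\Ob_{-\theta}$. By Riemann--Hurwitz, $K$ has degree $m$ on the fibres. The degree zero part of \eqref{eq:ch} gives $\rho=\frac m2+\sum_q(a_q-\frac12)$. Replacing $\theta$ by $-\theta$ replaces $a_q$ by $1-a_q$, and so
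\begin{equation}\label{eq:ranks}
\rho+\rho'=m .
\end{equation}
We also have
\begin{equation}\label{eq:mumford}
\ch_j(\Ob_{-\theta})=(-1)^{j+1}\ch_j(\Ob_\theta)\qquad(j\ge1).
\end{equation}
For the ends and nodes this follows from \eqref{eq:dual}, together with \eqref{eq:cont} at nodes of age zero. The first term of \eqref{eq:ch} does not depend on $\theta$, and it vanishes for even $j\ge2$ because $K/(e^K-1)+K/2$ is even.

If $w_1,\dots,w_\rho$ are the Chern roots of $\Ob_\theta$, the integrand of $G_m$ is
\[
\prod_l(1+w_l)\cdot\sum_l\frac1{1+w_l}=\sum_k(\rho-k)\,c_k(\Ob_\theta).
\]
Hence
\[
G_m=(\rho-m+1)\int_{\RR_m(\nu,\lambda)}c_{m-1}(\Ob_\theta).
\]
For $\rho\le m-2$ the Chern class vanishes, and for $\rho=m-1$ the prefactor does. By \eqref{eq:ranks} the only remaining case is $\rho=m$. Then $\Ob_{-\theta}=0$, so $c(\Ob_\theta)=1$ by \eqref{eq:mumford}. We conclude that $G_m=0$ unless $m=\rho=1$.

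For $m=1$ the cover consists of one pair of pants, with ends of orders $j$, $k$ and $j+k$, and of unbranched cylinders. The rank $\rho$ is the sum of the three ages on the pair of pants, minus one. If $j+k$ is the outer end, then
\[
\rho=1-\{j\theta\}-\{k\theta\}+\{(j+k)\theta\},
\]
which is $1$ exactly when there is no carry. If $j+k$ is the inner end, then $\rho=\{j\theta\}+\{k\theta\}-\{(j+k)\theta\}$, which is $1$ exactly when there is a carry. Finally, $\zz(\nu)\deg[\RR_1(\nu,\lambda)]$ is the number of transpositions which turn a fixed permutation of type $\nu$ into one of type $\lambda$. These numbers are the matrix entries of the cut-and-join operator, and we obtain \eqref{eq:A}.
\end{proof}

\subsection{Varying the rotation numbers}
We now show that the derivative of the index class is supported where branch points escape to an end.

\begin{proposition}\label{prop:var}
In each chamber,
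\[
\frac{\del\ch(\alpha)}{\del\alpha_i}=\sum_{I\neq\emptyset}(\Delta_{i,I})_*\ch^R(\alpha_i).
\]
\end{proposition}

\begin{proof}
We need three consequences of \eqref{eq:fibre}. Restrict it to $\sigma_i$, where $f$ is constant. This shows that the cotangent class at $\sigma_i$ is $\sum_I\Delta_{i,I}$. Hence, for every end $q$ over $z_i$,
\begin{equation}\label{eq:r1}
k_q\psi_q=\sum_I\Delta_{i,I}.
\end{equation}
Applying this to the first factor of $\Delta_{i,J}$ gives, for a node $e$ over that divisor,
\begin{equation}\label{eq:r2}
k_e\psi_e=\sum_{I\supsetneq J}\Delta_{i,I}\quad\text{on }\Delta_{i,J}.
\end{equation}
Restricting \eqref{eq:fibre} to the node over $\Delta_J$ gives
\begin{equation}\label{eq:r3}
(f\varphi)^*[z_i]\big|_e=\sum_{I\supseteq J}\Delta_{i,I}\quad\text{on }\Delta_J.
\end{equation}
Note also that $\xi$ vanishes on every locus which is mapped to one of the points $z_l$.

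We differentiate \eqref{eq:ch} term by term. By \eqref{eq:fibre}, $\del\xi/\del\alpha_i=\sum k_q[q]+\sum_I\varphi^*Y_{i,I}$, where $q$ runs over the ends above $z_i$. The class $K$ vanishes on $q$. On the part of $C$ over a bubble it restricts to the class $K$ of that part. Writing $\pi^I$ for the projection of this part, the first term has derivative
\begin{equation}\label{eq:t1}
d+\sum_I(\Delta_{i,I})_*\,\pi^I_*\Bigl(\frac K{e^K-1}\Bigr).
\end{equation}
By \eqref{eq:der} and \eqref{eq:r1}, the ends contribute
\begin{equation}\label{eq:t2}
-d-\sum_I(\Delta_{i,I})_*\sum_{q\text{ over }z_i}\beta(a_q,\psi_q).
\end{equation}
By \eqref{eq:der} and \eqref{eq:r2}, the nodes over $\Delta_{i,J}$ contribute
\begin{equation}\label{eq:t3}
-(\Delta_{i,J})_*\sum_e\beta(1-a_e,\psi'_e)+\sum_{I\supsetneq J}(\Delta_{i,I}\cap\Delta_{i,J})_*\sum_e\frac{n(a_e;\psi_e,\psi'_e)}{k_e}.
\end{equation}
By \eqref{eq:r3}, the nodes over $\Delta_J$ contribute
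\begin{equation}\label{eq:t4}
\sum_{I\supseteq J}(\Delta_{i,I}\cap\Delta_J)_*\sum_e\frac{n(0;\psi_e,\psi'_e)}{k_e}.
\end{equation}
The terms of the ends and nodes over the other punctures do not depend on $\alpha_i$.

The two constants cancel. Fix $I$ and collect the terms pushed forward from $\Delta_{i,I}$. Formula \eqref{eq:t1} gives the first term of $\ch^R(\alpha_i)$, and \eqref{eq:t2} gives its outer ends. The first summand of \eqref{eq:t3} with $J=I$ gives its inner ends, whose ages are $\{-k_e\alpha_i\}=1-a_e$. The boundary divisors of the factor $\overline{\mathcal M}_{0,|I|+2}$ are cut out by the $\Delta_{i,J}$ with $\emptyset\ne J\subsetneq I$ and the $\Delta_J$ with $J\subseteq I$. So the remaining terms of \eqref{eq:t3} and \eqref{eq:t4} are exactly the node terms of $\ch^R(\alpha_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Work in a fixed degree and in a chamber. By \eqref{eq:c} and Proposition \ref{prop:var},
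\[
\frac{\del c(\alpha)}{\del\alpha_i}=c(\alpha)\sum_I(\Delta_{i,I})_*\sum_{j\ge0}(-1)^{j+1}j!\,\ch^R_j(\alpha_i).
\]
By Lemma \ref{lem:GRR}, $c(\alpha)$ restricts on $\Delta_{i,I}$ to the product of the classes of the two factors. There are $\binom bm$ sets $I$ with $m$ elements, so \eqref{eq:split} gives
\[
\frac{\del Z_b(\mu;\alpha)}{\del\alpha_i}=\sum_{m\ge1}\sum_\nu Z_{b-m}(\mu^1,\dots,\nu,\dots,\mu^s;\alpha)\,\frac{\zz(\nu)\,G_m(\nu,\mu^i)}{m!}.
\]
By Lemma \ref{lem:rubber} this says that
\begin{equation}\label{eq:ODE}
\frac{\del\bZ}{\del\alpha_i}=u\,\bA^i(\alpha_i)\,\bZ .
\end{equation}
Operators belonging to different ends commute. Hence $\prod_i\bT^i(\alpha_i)^{-1}\bZ(\alpha)$ is constant on each chamber. It is continuous, and therefore constant on $\R^s$.
\end{proof}

\subsection{Counting with coherent sections}\label{ss:coherent}
Let $v$ be rigid and rational. We recall the construction in \cite[\S\S1.3--1.5]{F}. The spaces of rational covers of $v$ and of the orbit cylinders are compactified by buildings \cite{BEHWZ}. The cokernels of the normal operators form bundles over them by linear gluing \cite{F2}, and over a broken curve the fibre is the direct sum of the fibres of the levels. A collection of sections is \emph{coherent} if it respects these direct sums. Since covers have automorphisms, we use multisections. With the normalization of \cite{EGH}, a coefficient of $\If_v$ is the weighted number of zeros on the orbifold of unmarked connected covers of a given type of index zero. Our variables $p^i_k$ are the $p$-variables of SFT at positive ends and its $q$-variables at negative ends.

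The cokernels form a bundle when there is no kernel on any building. The argument in \cite{F} treats the main level of a building as a whole. As this level can be disconnected, we impose a condition on each component.
\begin{itemize}
\item[(K)] In every connected rational building of index zero, each irreducible component which covers $v$ has $\sum_q\lfloor k_q\alpha_q\rfloor<0$.
\end{itemize}

\begin{lemma}
Condition \textup{(K)} holds if $\sum\alpha_i\le0$ or $\sum\alpha_i\ge s-2$.
\end{lemma}

\begin{proof}
For a component of degree $d$ we have $\sum\lfloor k_q\alpha_q\rfloor<d\sum\alpha_i$, which settles the first case. By \eqref{eq:index} and Riemann--Hurwitz,
\[
\tfrac12\ind=\sum_q\lceil k_q\alpha_q\rceil-1-d(s-2)>d\Bigl(\sum\alpha_i-s+2\Bigr)-1 .
\]
So in the second case all rational covers of $v$ have nonnegative index. The same inequality applies to orbit cylinders. The index of a building is the sum of the indices of its nonconstant components, plus twice the number of ordinary nodes, minus twice the number of constant spheres. By stability there are at least as many such nodes as constant spheres. Hence every nonconstant component has index zero, and \eqref{eq:index} gives $\sum\lfloor k_q\alpha_q\rfloor=-1-b<0$.
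\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
All covers below are rational of degree at most $D$. We consider all such covers of the orbit cylinders, and those covers of $v$ which occur in buildings of index zero.

\emph{Step 1: the linear model.} An elliptic element of the universal cover of $\mathrm{Sp}(2,\R)$ is conjugate to a rotation. So we can deform each asymptotic operator to the complex linear one with the chosen rational rotation number, keeping its first $D$ iterates nondegenerate. The Cauchy--Riemann operators with given asymptotics form an affine space. The deformation therefore extends to the normal operator of $v$, ending at the model with weights $\alpha'$.

Throughout the deformation each nonconstant component of a building has $\sum\lfloor k_q\alpha_q\rfloor<0$. For covers of $v$ this is (K), and for orbit cylinders it is automatic. This sum is the adjusted first Chern number of \cite{We}, and an operator on a line bundle is injective when that number is negative \cite[Proposition 2.2]{We}. An element of the kernel then also vanishes on the constant components, by continuity at the nodes. So the cokernels form bundles over the moduli spaces times $[0,1]$, with the same direct sum structure. We trivialize them along $[0,1]$, inductively over the strata. This transports coherent sections and preserves their counts, so it suffices to treat the model.

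\emph{Step 2: closing up the boundary.} Choose $r$ with $r\alpha'\in\Z^s$. A building defines a twisted stable map to $S_r$: its cylindrical levels go to the orbifold points, and carry the flat bundle with holonomy prescribed by $\alpha'$. Since $k\alpha_i'\notin\Z$ for $1\le k\le D$, the nodes of nonzero age are precisely those coming from breaking. Let $\KK$ be the closure of the space of smooth covers of a given type in the stack of twisted stable maps. For covers of an orbit cylinder we define $\KK$ likewise, using twisted stable maps to the orbifold point.

Each $\KK$ carries the bundle $\Ob=R^1\pi_*\NN_{\alpha'}$, and the obstruction bundle of the model is its pull-back. Indeed, the dual of either fibre consists of the holomorphic one-forms with values in $\NN_{\alpha'}^{-1}$ which are square integrable at the ends and breaking orbits, and have at most simple poles with opposite residues at ordinary nodes. In both descriptions such forms converge when they converge on compact sets away from the nodes and ends. The space of connected admissible covers has degree $b!$ over $\KK$. Hence, for a type of index zero, the coefficient of $\bF_0(\alpha')$ is the Euler number of $\Ob$ over $\KK$.

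\emph{Step 3: the sections.} Cut a twisted stable map at all nodes of nonzero age, and call the connected parts \emph{pieces}. The fibre of $\Ob$ is the direct sum of the fibres of the pieces. We choose multisections on the spaces $\KK$ by induction on dimension. On the closed locus of curves with more than one piece we prescribe the direct sum of the sections already chosen. We extend this generically over the other strata.

Call $\dim_\R\KK-\operatorname{rank}_\R\Ob$ the \emph{excess} of $\KK$. It equals $\ind$ for covers of $v$, and $\ind-2$ for covers of an orbit cylinder. The index is additive over pieces, and a curve with several pieces has at least one more cylindrical piece than a smooth curve of the same type. So its pieces have total excess at most that of $\KK$ minus two. By induction the section has no zeros on spaces of negative excess: on the prescribed locus some piece has negative excess, and elsewhere this holds by genericity. For the same reason, on a space of excess zero it has finitely many zeros, all transverse and all at smooth covers. Their weighted number is the Euler number.

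The pull-backs of these sections to the spaces of buildings are coherent by construction, and are transverse on each stratum. On spaces of covers of $v$ of index zero they have the same zeros. This proves the theorem.
\end{proof}

\section{Application: explicit potentials and their gluing}

\subsection{Rational covers and volumes}
At weight zero $-R\pi_*\OO$ differs from the dual of the Hodge bundle by a flat bundle, so
\begin{equation}\label{eq:init}
Z_b(\mu;0)=\frac{(-1)^b}{b!}\int_{\HH_b(\mu)}\lambda_b .
\end{equation}
Write $p_g$ for the monomial of the cycle type of $g$. As seen in Lemma \ref{lem:rubber}, $\bA(t)p_g$ is the sum of the $p_{\tau g}$ over the transpositions $\tau$ allowed at time $t$. Solving $\bT'=u\bA\bT$ by iterated integrals gives
\begin{equation}\label{eq:dyson}
\bT(\theta_1)\bT(\theta_0)^{-1}p_g=\sum_{m\ge0}u^m\sum_{\boldsymbol\tau=(\tau_1,\dots,\tau_m)}\vol_{\theta_0}^{\theta_1}(g;\boldsymbol\tau)\;p_{\tau_m\cdots\tau_1g}.
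\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Rewrite \eqref{eq:ODE} as an equation for $\log\bZ$, and grade its terms by genus using Riemann--Hurwitz. The term with a second derivative of $\log\bZ$ raises the genus by one, the quadratic term adds genera, and the cut term preserves the genus. With $p=p^i$ and carries taken at $\alpha_i$, we get
\begin{equation}\label{eq:HJ}
\frac{\del\bF_0}{\del\alpha_i}=\frac u2\sum_{\text{no carry}}jk\,p_{j+k}\frac{\del\bF_0}{\del p_j}\frac{\del\bF_0}{\del p_k}
+\frac u2\sum_{\text{carry}}(j+k)\,p_jp_k\frac{\del\bF_0}{\del p_{j+k}} .
\end{equation}
So $\bF_0(\alpha)$ is determined by $\bF_0(0)$, order by order in $u$. In genus zero the Hodge bundle vanishes. By \eqref{eq:init}, $\bF_0(0)$ therefore counts just the covers with $b=0$. For the purpose of computing $\bF_0$ we may thus replace $\bZ(0)$ by the Hurwitz series
\[
\sum_d\frac1{d!}\sum_{g_1\cdots g_s=1}p^1_{g_1}\cdots p^s_{g_s}.
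\]
Now apply \eqref{eq:dyson} at each end. A tuple of permutations and transpositions decomposes according to the orbits of the group it generates. Summed over all ways of interleaving the transpositions of different orbits, its volume is the product of the volumes for the orbits. So the logarithm selects the transitive tuples.
\end{proof}

\subsection{Gluing along elliptic orbits}
We use the pairing $\langle p_\nu,p_\lambda\rangle=\zz(\nu)\delta_{\nu\lambda}$, for which the adjoint of $p_k$ is $k\,\del/\del p_k$.

\begin{theorem}
Let $S$ be obtained by gluing $S'$ and $S''$ at one puncture of each. Then, for every $\theta\in\R$,
\[
\bZ_S(\alpha',\alpha'')=\bigl\langle\bZ_{S'}(\alpha',\theta),\,\bZ_{S''}(-\theta,\alpha'')\bigr\rangle,
\]
where the variables of the two glued punctures are paired. The same holds for gluing two punctures of one surface.
\end{theorem}

\begin{proof}
When all weights are zero, this is the gluing law of \cite{Ca} at level $(0,0)$, restricted to the integrals \eqref{eq:init}. By Theorem \ref{thm:A} it remains to show that
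\begin{equation}\label{eq:adj}
\bT(-\theta)^*=\bT(\theta)^{-1}.
\end{equation}
The join term of a pair $(j,k)$ is adjoint to its cut term. Away from the ends of the Farey intervals, the pair has a carry for exactly one of $\theta$ and $-\theta$. Hence $\bA(-\theta)^*=\bA(\theta)$ there, and $\bT(-\theta)^*\bT(\theta)$ has derivative zero.
\end{proof}

In particular, cutting a curve along an elliptic orbit gives an answer which does not depend on the rotation number, although the two factors do.

\subsection{Cylinders}
Let $S$ be a sphere with $s\le2$. For $b>0$ the group $\C^*$ moves the branch points without changing the source curve, so \eqref{eq:init} vanishes. Therefore
\[
\bZ(0)=\exp(p_1)\quad(s=1),\qquad \bZ(0)=\exp\sum_k\frac{p^1_kp^2_k}k\quad(s=2).
\]
For planes and cylinders Theorem \ref{thm:A} thus needs no further input in any genus.

\begin{corollary}\label{cor:cyl}
For a cylinder with rotation numbers $\theta^+$ and $\theta^-$ at its positive and negative end,
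\[
Z_b(\mu^+,\mu^-;\theta^+,-\theta^-)=\frac1{d!}\sum\vol_{\theta^-}^{\theta^+}(g;\boldsymbol\tau).
\]
The sum is over all $g\in S_d$ of type $\mu^-$ and all sequences of $b$ transpositions which turn $g$ into a permutation of type $\mu^+$. In particular, this number vanishes only if each of the volumes does, and otherwise it has the sign of $(\theta^+-\theta^-)^b$.
\end{corollary}

\begin{proof}
The series $\bZ(0)=\sum_\nu p^1_\nu p^2_\nu/\zz(\nu)$ is the kernel of the identity operator. By Theorem \ref{thm:A} and \eqref{eq:adj}, $\bZ(\theta^+,-\theta^-)$ is the kernel of $\bT(\theta^+)\bT(\theta^-)^{-1}$. Now use \eqref{eq:dyson}.
\end{proof}

As an example take $\frac14<\theta^+<\frac13$ and $\frac12<\theta^-<\frac35$. The cylinder is rigid, and the covers with $\mu^+=(4,1)$, $\mu^-=(5)$ and $b=1$ have index zero. Between $\theta^+$ and $\theta^-$ the pair $(4,1)$ has a carry exactly on $[\frac25,\frac12)$. The count is therefore
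\[
-\Bigl(\frac12-\frac25\Bigr)=-\frac1{10}.
\]
There is no carry at $\theta^+$ or $\theta^-$, so the covers of orbit cylinders in the boundary of this moduli space have obstruction bundles of rank zero. Hence the number does not depend on the sections chosen for the orbits, and by \cite[\S1.5]{F} it does not depend on any choice. Branched covers thus cannot in general be removed from $\If_v$ by choosing the perturbations well.

\subsection{Planes and exceptional spheres}
A rigid plane has weight $\alpha=\theta-1$ with $0<\theta<1$. By \eqref{eq:index}, a connected cover of genus $g$ has
\[
\tfrac12\ind=g-1+\sum_q\bigl(\lfloor k_q\theta\rfloor+1\bigr).
\]
So the covers of index zero are the planes of degree $d<1/\theta$. Let $f_d(\theta)$ be the coefficient of $u^{d-1}p_d$ in $\bF_0(\theta-1)$.

\begin{theorem}
For $0\le\theta\le1/d$ we have $\displaystyle f_d(\theta)=\frac1{d^2}\binom{d\theta-1}{d-1}$.
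\end{theorem}

\begin{proof}
Clearly $f_1=1$, so let $d\ge2$. For $\theta<1/d$ no pair with $j+k\le d$ has a carry, and \eqref{eq:HJ} gives
\begin{equation}\label{eq:plane}
f_d'=\frac12\sum_{j+k=d}jk\,f_jf_k .
\end{equation}
For rational $\theta<1$ the bundle $\NN_{\theta-1}$ has negative degree on every component which covers $S$, and degree zero on the others. It therefore has no sections, and $-R\pi_*\NN_{\theta-1}$ is a vector bundle. For $\theta$ slightly larger than $1/d$ its rank is $d-2$, so its Chern class $c_{d-1}$ vanishes. By continuity $f_d(1/d)=0$. Together with \eqref{eq:plane} this determines the $f_d$ inductively.

Define a power series $y(x)$ by $x=(e^y-1)e^{-\theta y}$. Then $\del_\theta y=y\,x\del_xy$, which is \eqref{eq:plane} for the numbers $\frac1d[x^d]y$. By Lagrange inversion,
\[
[x^d]\,y=\frac1d\operatorname{Res}_{y=0}\frac{e^{d\theta y}\,dy}{(e^y-1)^d}=\frac1d\binom{d\theta-1}{d-1}.
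\]
This vanishes at $\theta=1/d$, as required.
\end{proof}

At $\theta=0$ the weight is $-1$, and we are counting covers of an exceptional sphere which are fully ramified over one point. We recover the known value $(-1)^{d-1}/d^2$, see \cite{BP,Ca}. For $d=2$ it is the number $-\frac14$ of \cite[\S2.2]{F}. In \cite[\S2.3]{F} the sphere is stretched along an elliptic orbit, and $-\frac14$ is written as a sum of two counts which are not determined separately. For $\theta<\frac12$ our formulas give both:
\[
-\frac14=\frac{2\theta-1}4-\frac\theta2 .
\]
The first term is $f_2(\theta)$. The second comes from the other half of the sphere, by Corollary \ref{cor:cyl}.

\subsection{The Farey product and the quantum KdV Hamiltonian}
Up to rescaling and terms which depend only on the degree, the first nontrivial Hamiltonian of the quantum KdV hierarchy \cite{BR} is
\[
\bW=\frac12\sum_{j,k}\Bigl(jk\,p_{j+k}\frac{\del^2}{\del p_j\del p_k}+(j+k)\,p_jp_k\frac{\del}{\del p_{j+k}}\Bigr)-\frac u{12}\sum_k(k^3-k)\,p_k\frac{\del}{\del p_k}.
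\]
The next statement concerns explicit matrices only, but our proof is geometric.

\begin{theorem}
The operator $\bT(1)$ commutes with $\bW$.
\end{theorem}

\begin{proof}
Take the cylinder with weights $(1,0)$, for which $\bZ$ is the kernel of $\bT(1)$. Multiply $c(\alpha)$ by the pull-back of the point class under the position of $y_1$, integrate, and sum with weights $u^b/(b-1)!$. By \eqref{eq:fibre} this pull-back equals $\sum_{I\ni1}\Delta_{i,I}$, both for $i=1$ and for $i=2$. The splitting of $c(\alpha)$ along these divisors holds at integral weights by continuity. Hence $\widetilde\bW^1\bZ=\widetilde\bW^2\bZ$, where
\[
\widetilde\bW p_\nu=\sum_{m\ge1}\sum_\eta\frac{(-1)^{m-1}u^m}{(m-1)!}\,\zz(\nu)\,p_\eta\int_{\RR_m(\nu,\eta)}\lambda_{m-1}.
\]

If two components of the cover are branched, we can rescale one of them without changing the source curve, and the integral vanishes. If the only branched component has genus $g$ and $\ell\ge2$ ends, we need $m-1=2g-3+\ell\le g$. This leaves $(g,\ell)=(0,3)$ and $(1,2)$. The first case gives the cut-and-join operator. In the second case both ends have the same order $k$, and they differ by a nonzero $k$-torsion point of the elliptic curve. With the two labellings of the branch points, this space has degree $2(k^2-1)$ over $\overline{\mathcal M}_{1,1}$, so $\int\lambda_1=(k^2-1)/12$. Including the factor $k$ from $\zz(\nu)$, we find $\widetilde\bW=u\bW$. Since $\bW$ is self-adjoint, the identity $\bW^1\bZ=\bW^2\bZ$ says that $\bW\,\bT(1)=\bT(1)\bW$.
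\end{proof}

\end{document}
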